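\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ls}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[The Schr\"odinger-Poisson system on the sphere down to $L^2$]{Global solutions of the Schr\"odinger-Poisson system on the sphere down to $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Schr\"odinger-Poisson system on $\Sp$ is globally well-posed in $H^s$ for every $s>0$, with polynomial bounds in time. We also find the exact threshold for uniform well-posedness: it is half a logarithmic derivative above $L^2$. The proof rests on a Strichartz estimate without loss for each dyadic piece of the density. In a second part, we construct global solutions for all $L^2$ data. They are unique, and depend continuously on the data, on a dense $G_\delta$ subset of $L^2$ which contains every $H^s$, $s>0$. Continuity fails in all Sobolev spaces of negative index.
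\end{abstract}

\maketitle

\section{Introduction and main results}

On the unit sphere $\Sp\subset\R^3$, with surface measure $\sigma$ and Laplace-Beltrami operator $\Delta_\sigma$, consider the Cauchy problem
\begin{equation}\label{sp}
i\partial_tu+\Delta_\sigma u=G(|u|^2)u,\quad u(0)=u_0,\qquad G(f)(x)=\frac1{4\pi}\int_{\Sp}\frac{f(y)}{|x-y|}\,d\sigma(y).
\end{equation}
G\'erard and M\'ehats \cite{GM} derived this system as a model for charged quantum particles confined to the sphere. Building on \cite{BGT2,GP}, they proved local well-posedness in $H^s$ for $s>0$, and global well-posedness for $s\ge1$. They also showed that the flow is not uniformly continuous for the $L^2$ norm. We know of no later improvement. This leaves open the global behavior for $0<s<1$, the position of the threshold between $H^{0+}$ and $L^2$, and the existence of solutions in $L^2$.

Let $\Pi_n$ be the projector on spherical harmonics of degree $n$. For dyadic $N=1,2,4,\dots$, set $P_N=\sum_{N\le n+1<2N}\Pi_n$. A {\em weight} is a nondecreasing function $m:[1,\infty)\to[1,\infty)$ such that $m(2x)\le C_m\,m(x)$. It defines a space $H^m$ through
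$$\|f\|_{H^m}^2=\sum_Nm(N)^2\|P_Nf\|_{L^2}^2 .$$
The weight $x^s$ gives $H^s$. We put $\ell(x)=1+\log_2x$ and denote by $\cH$ the space associated with the weight $\ell^{1/2}$. Thus $H^s\subset\cH\subset L^2$ for all $s>0$.

Our first result is global and holds down to $\cH$. The spaces $X^m(I)\subset C(I,H^m)$ and $X(I)\subset C(I,\cH)$ are defined in Subsection \ref{s-not}.

\begin{theorem}\label{th1}
Let $m$ be a weight with $\inf m^2/\ell>0$. For every $u_0\in H^m$, \eqref{sp} has a global solution, which belongs to $X^m(I)$ and is unique in $X(I)$ for every compact interval $I\ni0$. Its $L^2$ norm is constant. For every $T$, the map $u_0\mapsto u\in C([-T,T],H^m)$ is Lipschitz on bounded subsets of $H^m$. Moreover, with an absolute constant $A$ and a constant $C$ depending only on $m$,
\begin{equation}\label{growth}
\|u(t)\|_{H^m}\le C\|u_0\|_{H^m}+C\|u_0\|_{L^2}\;m\big((2+|t|+\|u_0\|_{\cH})^A\big).
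\end{equation}
In particular \eqref{sp} is globally well-posed in $H^s$ for all $s>0$, and $\|u(t)\|_{H^s}=O(|t|^{As})$ as $|t|\to\infty$.
\end{theorem}

The condition on $m$ cannot be weakened at all.

\begin{theorem}\label{th2}
Let $m$ be a weight with $\inf m^2/\ell=0$, let $T>0$, and let $B$ be a ball of $H^m$ centered at $0$. Then $u_0\mapsto u$ is not uniformly continuous from $B\cap C^\infty$, with the $H^m$ norm, into $C([0,T],H^m)$.
\end{theorem}

Thus no contraction argument on balls is available in $L^2$. We can nevertheless solve \eqref{sp} there. The class of {\em $L^2$ solutions} is given in Definition \ref{defL2}. Its elements belong to $C(\R,L^2)$ and conserve the mass, and it contains every limit in $C(\R,L^2)$ of smooth solutions. Here $C(\R,L^2)$ carries the topology of locally uniform convergence.

\begin{theorem}\label{th3}
\begin{itemize}
\item[(i)] Every $u_0\in L^2(\Sp)$ is the initial value of a global $L^2$ solution.
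\item[(ii)] If $(u^j)$ are $L^2$ solutions and $u^j(0)\to u_0$ in $L^2$, a subsequence converges in $C(\R,L^2)$ to an $L^2$ solution with initial value $u_0$.
\item[(iii)] The set $\cG$ of data with a unique $L^2$ solution is a dense $G_\delta$ subset of $L^2$ containing $\cH$. The map $u_0\mapsto u$ is continuous from $\cG$, with the $L^2$ norm, into $C(\R,L^2)$.
\end{itemize}
\end{theorem}

In particular the flow on $H^1$, which by \cite{GM} is not uniformly continuous for the $L^2$ norm, is continuous for that norm. Our last result shows that this stops at $L^2$.

\begin{theorem}\label{th4}
Let $u_0\ne0$ be smooth and $T>0$. There are smooth data $u_0^j$, converging to $u_0$ in $H^s$ for every $s<0$, whose solutions do not converge to $u$ in $\mathcal D'((0,T)\times\Sp)$.
\end{theorem}

We do not prove that $\cG=L^2$, and this question remains open. Heuristically, waves of frequency $N$ near a great circle obey a one-dimensional cubic equation with coupling of order $\log N$. The usual Lipschitz bound for that equation is $\exp(C\log^2N)$, which no negative power of $N$ compensates.

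Let us comment on the proofs. The combination of eigenfunction bounds with divisor counting is due to Burq, G\'erard and Tzvetkov \cite{BGT1,BGT2}, and it produces the loss $N^\varepsilon$ in \cite{GM}. We remove this loss by localizing the density $|u|^2$ in frequency. The relevant divisors then lie in a short interval, where an argument of the type used by Cilleruelo and Jim\'enez-Urroz \cite{CJ} applies. Global existence for all $s>0$ is known for the cubic equation on $\mathbb T^2$, by Herr and Kwak \cite{HK1,HK2}, who also start from a sharp logarithmic estimate. Our globalization is different from theirs. It is an almost conservation argument, in the spirit of \cite{CKSTT}, which uses only the mass: the flux of mass through frequency $N$ is bounded by a negative power of $N$. For polynomial bounds on flat Hartree equations, see \cite{Soh}.

In $L^2$ we work on time intervals depending on the frequency, as in \cite{CCT,KT}. The additional difficulty is the potential created by arbitrarily high frequencies, which we control by averaging it in time. Theorem \ref{th2} uses the spherical harmonics employed in \cite{BGT3,GM}, and Theorem \ref{th4} adapts an idea of Molinet \cite{Mo}. The sign of the nonlinearity is used only in the proof of Theorem \ref{th2}.

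\section{The Cauchy problem in weighted Sobolev spaces}

We first state a Strichartz estimate and deduce Theorem \ref{th1} from it. We then prove the estimate, and finally Theorem \ref{th2}. In this section implicit constants may depend on $m$.

\subsection{Notation and function spaces}\label{s-not}

The letters $K,L,M,N$ denote dyadic integers, $\|\cdot\|_q$ is the norm of $L^q(\Sp)$, and $u_N=P_Nu$. We say that $f$ has {\em frequency} $N$ if $P_Nf=f$. Set $\lambda_n=n(n+1)$, $\Lambda=\sum n\Pi_n$ and $S(t)=e^{it\Delta_\sigma}$. Recall from \cite{GM} that $G=(2\Lambda+1)^{-1}$. We use Bernstein's inequalities freely.

A spherical harmonic $H$ of degree $n$ satisfies
\begin{equation}\label{sogge}
\|H\|_q\ls(n+1)^{\frac14-\frac1{2q}}\|H\|_2\quad(2\le q\le4),\qquad\int_{|x-y|\le r}|H(y)|^2d\sigma(y)\ls r\|H\|_2^2
\end{equation}
for all $x\in\Sp$ and $r>0$. The first bound is from \cite{So1}. The second is \cite[(4.1)]{So2} when $r\ge1/(n+1)$, and follows from $\|H\|_\infty^2\ls(n+1)\|H\|_2^2$ otherwise.

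A product of harmonics of degrees $n,n'$ involves only degrees between $|n-n'|$ and $n+n'$. Call $K,K'$ {\em adjacent} if $K/K'\in\{\frac12,1,2\}$, and {\em distant} otherwise, and write $\bar K=\max(K,K')$. If $v,z$ have frequencies $K,K'$ and $P_L(v\bar z)\neq0$, then
\begin{equation}\label{sel}
L\le2\bar K,\qquad\text{and}\quad L\ge\bar K/2\quad\text{if $K,K'$ are distant.}
\end{equation}

The operator $A_L=e^{-\Lambda/L}$ is given by the Poisson kernel
$$A_L(x,y)=\frac{1-r^2}{4\pi|rx-y|^3},\quad r=e^{-1/L},\qquad 0<A_L(x,y)\ls\frac{L^{-1}}{(L^{-1}+|x-y|)^{3}}.$$
By positivity,
$$\|f\|_{Z_L}=L^{-1/4}\big\|A_L|f|^2\big\|_2^{1/2}$$
is a norm: up to the factor $L^{-1/4}$, it is the $L^4_x$ norm of the norm of $f$ in $L^2(A_L(x,y)d\sigma(y))$. For all $f,g$ and every spherical harmonic $H$,
\begin{equation}\label{Z}
\|P_L(f\bar g)\|_2\ls L^{1/2}\|f\|_{Z_L}\|g\|_{Z_L},\quad\|f\|_{Z_L}\ls L^{1/4}\|f\|_2,\quad\|H\|_{Z_L}\ls\|H\|_2.
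\end{equation}
Indeed, the first bound follows from $\|P_Lh\|_2\ls\|A_Lh\|_2$ and the Cauchy-Schwarz inequality for the kernel. The second follows from $\|A_L\|_{L^1\to L^2}\ls L$. For the third, \eqref{sogge} gives $\|A_L|H|^2\|_\infty\ls L\|H\|_2^2$, while $\|A_L|H|^2\|_1=\|H\|_2^2$.

Throughout the paper,
$$\theta=\frac1{32},\qquad\gamma(L,N)=\min\big(1,\sqrt N/L\big)^\theta .$$
Note that $\gamma$ is nondecreasing in $N$, and that
\begin{equation}\label{gam}
\sum_{L\le2N}\gamma(L,N)^2\ls\ell(N),\qquad\gamma(L,N)^2\ls N^{-\theta}\quad\text{for }L\ge N/2.
\end{equation}

\begin{proposition}\label{stri}
Let $f$ have frequency $N$ and let $|I|\le1$. Then, for all $L$,
$$\|S(t)f\|_{L^4(I,Z_L)}\ls|I|^\theta\gamma(L,N)\|f\|_2,\qquad\|S(t)f\|_{L^4(I\times\Sp)}\ls N^{1/7}\|f\|_2 .$$
\end{proposition}

The second estimate is contained in \cite{BGT1}. The first is proved in Subsection \ref{s-stri}.

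For a compact interval $I$ and a right-continuous $v:I\to L^2$, set
$$\|v\|_I=\sup_{t\in I}\|v(t)\|_2+\sup_{t_0<\dots<t_k}\Big(\sum_j\|S(-t_j)v(t_j)-S(-t_{j-1})v(t_{j-1})\|_2^2\Big)^{1/2},$$
where the $t_j$ lie in $I$. This norm increases with $I$ and is subadditive when $I$ is cut into consecutive intervals. It is lower semicontinuous under uniform convergence, and it is not increased by functions of $\Lambda$ bounded by $1$. We let $X^m(I)$ be the space of $u\in C(I,L^2)$ such that
$$\|u\|_{X^m}^2=\sum_Nm(N)^2\|u_N\|_I^2<\infty,$$
and we write $X(I)$ when $m=\ell^{1/2}$.

If $F\in L^1(I,L^2)$ has frequency $N$ and $t_0\in I$, then
\begin{equation}\label{duh}
\Big\|\int_{t_0}^tS(t-s)F(s)ds\Big\|_I\ls\sup\Big\{\Big|\int_I\langle F,z\rangle dt\Big|:\ z=P_Nz,\ \|z\|_I\le1\Big\}.
\end{equation}
To see this, test against $z=\sum_j\mathbf 1_{[t_{j-1},t_j)}S(t)\phi_j$ with $\sum\|\phi_j\|_2^2=1$, which satisfies $\|z\|_I\ls1$.

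By the embedding of right-continuous $V^2$ functions in $U^4$ \cite[Corollary 2.6]{HHK}, any $v$ with $\|v\|_I\le1$ is a sum $\sum c_ka_k$ with $\sum|c_k|\ls1$, where each $a_k$ is a step function of the above form with $\sum\|\phi_j\|_2^4\le1$. Hence Proposition \ref{stri} holds with $S(t)f$ and $\|f\|_2$ replaced by $v$ and $\|v\|_I$. Together with \eqref{Z}, this gives, for $v,z$ of frequencies $K,K'$ and $|I|\le1$,
\begin{align}
\|P_L(v\bar z)\|_{L^2(I\times\Sp)}&\ls L^{1/2}|I|^{2\theta}\gamma(L,\bar K)^2\|v\|_I\|z\|_I,\label{bil}\\
\|v\|_{L^4(I\times\Sp)}&\ls K^{1/7}\|v\|_I.\label{L4}
\end{align}
Given a potential $W$ on $I\times\Sp$, we put
$$b_L(W)=L^{1/2}\|P_LW\|_{L^2(I\times\Sp)},\qquad Q_L(v,z)=\int_I\int_{\Sp}(P_LW)\,v\bar z\,d\sigma dt .$$
Then $\int_I\langle Wv,z\rangle dt=\sum_LQ_L(v,z)$, the sum being restricted by \eqref{sel}, and
\begin{equation}\label{Q}
|Q_L(v,z)|\ls|I|^{2\theta}\,b_L(W)\,\gamma(L,\bar K)^2\|v\|_I\|z\|_I .
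\end{equation}
The distant interactions of $W$ with a function $y$ will be measured by
$$\cR_N(y)=\sup\Big\{\sum_{K\text{ distant from }N}\Big|\int_I\langle Wy_K,z\rangle dt\Big|:\ z=P_Nz,\ \|z\|_I\le1\Big\}.$$

\subsection{Global well-posedness via the Strichartz estimate}

We now prove Theorem \ref{th1}. Note that $\|\cdot\|_X\ls\|\cdot\|_{X^m}$.

\step{Step 1. Local theory.} Let $|I|\le1$, $u,v,y\in X^m(I)$ and $W=G(u\bar v)$. By \eqref{bil},
\begin{equation}\label{b0}
b_L(W)\ls\sum_{K,K'}\gamma(L,\bar K)^2\|u_K\|_I\|v_{K'}\|_I,
\end{equation}
where the sum is restricted by \eqref{sel}. By \eqref{gam}, summation in $L$ produces a factor $\ell(\bar K)$ for adjacent pairs and $\bar K^{-\theta}$ for distant pairs. Also $m(L)\ls m(\bar K)$. Therefore
\begin{equation}\label{b1}
\sum_Lb_L\ls\|u\|_X\|v\|_X,\qquad\sup_Lm(L)b_L\ls\|u\|_{X^m}\|v\|_X+\|u\|_X\|v\|_{X^m}.
\end{equation}
In particular $W\in L^2(I\times\Sp)$, so that $Wy$ is well defined.

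Let $z$ have frequency $N$, with $\|z\|_I\le1$. By \eqref{Q} and \eqref{b1},
$$\Big|\int_I\langle Wy_K,z\rangle dt\Big|\ls|I|^{2\theta}\|u\|_X\|v\|_X\|y_K\|_I,$$
which we use for $K$ adjacent to $N$. If $K$ is distant from $N$, only the three values of $L$ comparable to $\max(K,N)$ occur. For them $m(N)\ls m(L)$, and we gain $\max(K,N)^{-\theta}$. Hence
\begin{equation}\label{far}
m(N)\cR_N(y)\ls|I|^{2\theta}N^{-\theta/2}\big(\|u\|_{X^m}\|v\|_X+\|u\|_X\|v\|_{X^m}\big)\|y\|_X .
\end{equation}
By \eqref{duh}, the Duhamel integral of $G(u\bar v)y$ thus has $X^m$ norm at most
\begin{equation}\label{tri}
C|I|^{2\theta}\big(\|u\|_{X^m}\|v\|_X\|y\|_X+\|u\|_X\|v\|_{X^m}\|y\|_X+\|u\|_X\|v\|_X\|y\|_{X^m}\big).
\end{equation}
Take $|I|\le c(1+\|u_0\|_\cH)^{-1/\theta}$ with $c$ small. Then the Duhamel map is a contraction, for the distance of $X$, on the complete set
$$\{u:\ \|u\|_X\le2\|u_0\|_\cH,\ \|u\|_{X^m}\le2\|u_0\|_{H^m}\}.$$
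Applied to differences on short intervals, \eqref{tri} gives uniqueness in $X$. It also gives Lipschitz dependence in $H^m$ on any bounded time interval on which the solutions remain bounded in $H^m$. The $H^m$ norm stays finite as long as the $\cH$ norm is bounded. In particular smooth data give smooth solutions, which conserve mass and energy. Conservation of mass extends to $\cH$ by approximation.

\step{Step 2. The flux of mass.} Fix $\chi\in C_0^\infty((\frac12,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Put $\chi_N=\chi((\Lambda+1)/N)$ and $E_N(t)=\langle\chi_Nu(t),u(t)\rangle$, so that
\begin{equation}\label{EN}
\|u_N\|_2^2\le E_N\le\|u_{N/2}\|_2^2+\|u_N\|_2^2+\|u_{2N}\|_2^2 .
\end{equation}
Terms with index less than $1$ are understood to be zero. The next lemma will be used again in Section \ref{s-L2}.

\begin{lemma}\label{flux}
Let $W$ be real and let $u\in C(I,L^2)$ solve $i\partial_tu+\Delta_\sigma u=Wu$ on $I=[t_0,t_1]$, where $P_M(Wu)=\sum_KP_M(Wu_K)$ converges in $L^1(I,L^2)$ for each $M$. Assume that
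$$|Q_L(v,z)|\le\beta\,\gamma(L,N)^2\|v\|_I\|z\|_I$$
for all $L$ and all $v,z$ with frequencies in $[N/4,4N]$. Then, with $a=\sum_{N/4\le K\le4N}\|u_K\|_I$,
$$|E_N(t_1)-E_N(t_0)|\ls\beta N^{-\theta}a^2+a\big(\cR_{N/2}(u)+\cR_N(u)+\cR_{2N}(u)\big).$$
\end{lemma}

\begin{proof}
Let $\tilde u=\sum_{N/4\le K\le4N}u_K$. Then
$$E_N'=2\operatorname{Im}\langle Wu,\chi_Nu\rangle=-i\langle[\chi_N,W]\tilde u,\tilde u\rangle+2\operatorname{Im}\langle W(u-\tilde u),\chi_Nu\rangle .$$
The last term involves only distant frequencies and gives the terms $\cR$.

For the commutator, let $U_s=e^{is\Lambda}$ and let $v,z$ have frequencies in $[N/4,4N]$. Fix $s$ and consider $g(r)=Q_L(U_{s-r}v,U_{-r}z)$. Since $\Pi_n(P_LW)\Pi_{n'}=0$ for $|n-n'|\ge2L$, this is a trigonometric polynomial in $r$ of degree less than $2L$. Bernstein's inequality for such polynomials gives
$$\Big|\int_I\langle[U_s,P_LW]v,z\rangle dt\Big|=|g(s)-g(0)|\le2L|s|\,\beta\gamma(L,N)^2\|v\|_I\|z\|_I .$$
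Now write $\chi_N=\frac1{2\pi}\int\hat\chi(s)e^{is/N}U_{s/N}\,ds$, and use $\sum_{L\le8N}\frac LN\gamma(L,N)^2\ls N^{-\theta}$.
\end{proof}

\step{Step 3. Global bounds.} Let $u$ be a solution in $X^m([0,t])$, and let $Y$, $Y_m$ be the suprema of its $\cH$ and $H^m$ norms on $[0,t]$. By Step 1, we can cut $[0,t]$ into $k\ls(1+t)(1+Y)^{1/\theta}$ intervals $I$ on which
$$\|u\|_X\le2Y,\qquad\|u\|_{X^m}\le2Y_m,\qquad|I|^{2\theta}Y^2\le1.$$
On each of them Lemma \ref{flux} applies with $\beta\ls1$, by \eqref{Q} and \eqref{b1}. In view of \eqref{far}, the quantity $m(N)^2E_N$ varies by at most $CN^{-\theta/2}Y_m^2$ on each interval. We use this for $N>N_0$, and conservation of mass for $N\le N_0$. With \eqref{EN}, we obtain
$$Y_m^2\le m(N_0)^2\|u_0\|_2^2+C\|u_0\|_{H^m}^2+CkN_0^{-\theta/2}Y_m^2 .$$
Choosing $N_0$ comparable to $(2Ck)^{2/\theta}$ absorbs the last term:
\begin{equation}\label{Ym}
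Y_m\ls\|u_0\|_{H^m}+\|u_0\|_2\;m\big(((2+t)(1+Y))^{2/\theta^2}\big).
\end{equation}
For $m=\ell^{1/2}$ this implies $1+Y\ls(1+\|u_0\|_\cH)(2+t)^{1/2}(1+Y)^{1/2}$, that is,
$$1+Y\ls(1+\|u_0\|_\cH)^2(2+t).$$
Hence the solution is global for positive times, and \eqref{Ym} gives \eqref{growth} with $A=8/\theta^2$. Negative times are treated in the same way. Lipschitz continuity follows from Step 1, and Theorem \ref{th1} is proved. \qed

\subsection{The Strichartz estimate}\label{s-stri}

We shall use the following standard inequality. If the $c_\alpha$ are finitely many vectors of a Hilbert space, the $\tau_\alpha$ are real and $|I|=T$, then
\begin{equation}\label{sieve}
\int_I\Big\|\sum_\alpha e^{-it\tau_\alpha}c_\alpha\Big\|^2dt\ls T\sum_{q\in\mathbb Z}\Big(\sum_{\tau_\alpha\in J_q}\|c_\alpha\|\Big)^2,\qquad J_q=\Big[\frac qT,\frac{q+1}T\Big).
\end{equation}
It is obtained by majorizing $\mathbf 1_I$ by a function whose Fourier transform is supported in $[-1/T,1/T]$, and expanding the square.

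\begin{proof}[Proof of Proposition \ref{stri}]
Let $u=S(t)f$, $T=|I|$ and $\rho=\max(1,L/\sqrt N)$. The main point is the bound
\begin{equation}\label{main}
\big\|P_L|u|^2\big\|_{L^2(I\times\Sp)}^2\ls L\min\big(\rho^{-1/2},\,T^{1/2}\rho\big)\|f\|_2^4 .
\end{equation}
By \eqref{sel} we may assume $L\le2N$.

\step{Step 1. Reduction to short blocks.} Write $H_n=\Pi_nf$ and $a_n=\|H_n\|_2$. By \eqref{Z} and \eqref{sogge},
\begin{equation}\label{pair}
\|P_L(H_n\bar H_{n'})\|_2^2\ls\min(L,\sqrt N)\,a_n^2a_{n'}^2=\frac L\rho\,a_n^2a_{n'}^2 .
\end{equation}
Cut the range $N-1\le n'\le2N-2$ into consecutive blocks $B$ of $L$ integers, with a single block if $L\ge N$. Then $P_L|u|^2=\sum_BF_B$, where
$$F_B=\sum_{n'\in B}\ \sum_{|n-n'|<2L}e^{-it\tau}P_L(H_n\bar H_{n'}),\qquad\tau=\lambda_n-\lambda_{n'}=ky,$$
with $k=n-n'$ and $y=n+n'+1$. In this sum $|k|<2L$ and $N\le y\le4N$, and $y$ stays in an interval of length $6L$. Let $\mu_B^2$ be the sum of the $a_n^2$ with $\operatorname{dist}(n,B)<2L$. Since $\sum_B\mu_B^2\ls\|f\|_2^2$, it suffices by the triangle inequality to prove \eqref{main} for $F_B$, with $\mu_B$ in place of $\|f\|_2$.

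\step{Step 2. Divisors in a short interval.} Let $d$ be the largest number of pairs $(n,n')$ in $F_B$ giving the same value $\tau\ne0$. Such a pair is determined by the divisor $y$ of $\tau$, and $|\tau|\le8NL\le16N^2$. Thus $d\ls_\varepsilon N^\varepsilon$ by the divisor bound. We claim that $d\ls\rho^{1/2}$.

Suppose that four distinct values $y_1,\dots,y_4$ divide $\tau$. Then
$$(y_1y_2y_3y_4)^2\le|\tau|^3\prod_{i<j}\gcd(y_i,y_j).$$
Indeed, if $e_1\ge e_2\ge e_3\ge e_4$ are the exponents of a prime in the $y_i$, its exponent on the right is at least $3e_1+e_2+2e_3+3e_4\ge2(e_1+e_2+e_3+e_4)$. Each gcd is at most $6L$, so $N^8\le(8NL)^3(6L)^6$. Hence $L\gtrsim N^{5/9}$ and $\rho\gtrsim N^{1/18}$, and the divisor bound gives $d\ls\rho^{1/2}$. Otherwise $d\le3$. The claim follows.

We now apply Parseval's identity on a time interval of length $2\pi$ containing $I$. The terms with $\tau=0$ are estimated by the triangle inequality, and the others by Cauchy-Schwarz. By \eqref{pair},
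\begin{equation}\label{pars}
\|F_B\|_{L^2(I\times\Sp)}^2\ls\frac L\rho(1+d)\mu_B^4\ls L\rho^{-1/2}\mu_B^4 .
\end{equation}
This is the first bound in \eqref{main}. Since $L/\rho\le\sqrt N$ and $d\ls N^\varepsilon$, summing \eqref{pars} over $B$ and $L$ also yields the $L^4(I\times\Sp)$ estimate.

\step{Step 3. Short time intervals.} If $T\le1/N$, the left side of \eqref{main} is $\ls TL^2\|f\|_2^4\le LT^{1/2}\rho\|f\|_2^4$. Assume $T>1/N$. If $ky$ and $k'y'$ belong to the same $J_q$, then
$$|k-k'|\,y\le|ky-k'y'|+|k'||y-y'|\le N+12L^2 .$$
So only $O(\rho^2)$ values of $k$ contribute to each $J_q$. Let $s_{k,q}$ be the sum of $a_{n'+k}a_{n'}$ over the $n'\in B$ for which $\tau\in J_q$. By \eqref{sieve} and \eqref{pair},
$$\|F_B\|_{L^2(I\times\Sp)}^2\ls T\,\frac L\rho\,\rho^2\sum_{k,q}s_{k,q}^2 .$$
For $|k|\le T^{-1/2}$ we use $\sum_qs_{k,q}^2\le(\sum_qs_{k,q})^2\le\mu_B^4$. For $|k|>T^{-1/2}$, each $s_{k,q}$ has at most $1+(2|k|T)^{-1}\ls T^{-1/2}$ terms, so that
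$$\sum_qs_{k,q}^2\ls T^{-1/2}\sum_{n'\in B}a_{n'+k}^2a_{n'}^2.$$
Altogether $\sum_{k,q}s_{k,q}^2\ls T^{-1/2}\mu_B^4$, which completes the proof of \eqref{main}.

\step{Step 4. Conclusion.} The minimum in \eqref{main} is at most $(\rho^{-1/2})^{3/4}(T^{1/2}\rho)^{1/4}=(T/\rho)^{1/8}$. Therefore
$$\big\|A_L|u|^2\big\|_{L^2(I\times\Sp)}\ls\sum_Me^{-M/L}M^{1/2}T^{2\theta}\gamma(M,N)^2\|f\|_2^2\ls L^{1/2}T^{2\theta}\gamma(L,N)^2\|f\|_2^2,$$
because $\gamma(M,N)\le\max(1,L/M)^\theta\gamma(L,N)$. The left side equals $L^{1/2}\|u\|_{L^4(I,Z_L)}^2$.
\end{proof}

\subsection{An instability result below $\cH$}

Let $\phi_n$ be the positive multiple of $(x_1+ix_2)^n$ with $\|\phi_n\|_2=1$, and let $\omega_n=\int G(|\phi_n|^2)|\phi_n|^2d\sigma$. The Hardy-Littlewood-Sobolev inequality gives
\begin{equation}\label{hls}
\Big|\int G(f_1f_2)f_3f_4\,d\sigma\Big|\ls\prod_j\|f_j\|_{8/3}.
\end{equation}
For large $n$ we have $\log n\ls\omega_n\ls n^{1/4}$. The upper bound follows from \eqref{hls} and \eqref{sogge}. For the lower bound, note that $|\phi_n|^2\gtrsim n^{1/2}$ on the band $|x_3|\le n^{-1/2}$. For $x$ in this band, the integral of $|x-y|^{-1}$ over the band is $\gtrsim n^{-1/2}\log n$.

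\begin{lemma}\label{phase}
Let $0<\delta\le1$ and let $u$ be the solution with initial value $\delta\phi_n$. For $0\le t\le1$,
$$\langle u(t),\phi_n\rangle=\delta e^{-it(\lambda_n+\omega_n\delta^2)}+O(\delta n^{-1/16}).$$
\end{lemma}

\begin{proof}
By uniqueness, the rotation of angle $\alpha$ about the $x_3$ axis multiplies $u(t)$ by $e^{in\alpha}$. Hence $u=a\phi_n+r$ with $r=\sum_{k\ge1}a_kY_k$, where $Y_k$ is the normalized harmonic of degree $n+k$ and order $n$. Conservation of the mass and of the energy $\|\nabla_\sigma u\|_2^2+\frac12\int G(|u|^2)|u|^2$ gives
$$\sum_{k\ge1}k(2n+k+1)|a_k|^2\le\tfrac12\delta^4\omega_n\ls\delta^4n^{1/4}.$$
Thus $\delta^2-|a|^2=\|r\|_2^2\ls\delta^4n^{-3/4}$. By \eqref{sogge} and Cauchy-Schwarz,
$$\|r\|_{8/3}\ls\delta^2n^{1/8}\Big(\sum_{k\ge1}\frac1{k(n+k)^{7/8}}\Big)^{1/2}\ls\delta^2n^{-1/4}.$$
Since $\|\phi_n\|_{8/3}\ls n^{1/16}$, \eqref{hls} yields $\langle G(|u|^2)u,\phi_n\rangle=\omega_n|a|^2a+O(\delta n^{-1/16})$. Therefore $ia'=(\lambda_n+\omega_n\delta^2)a+O(\delta n^{-1/16})$, and the lemma follows.
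\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $n\to\infty$ along dyadic integers such that $m(n)^2/\ell(n)\to0$. Fix $\delta_0\in(0,1]$ smaller than the radius of $B$, and set
$$\delta=\delta_0/m(n),\qquad\kappa_n=\omega_n\delta^2\to\infty,\qquad\delta'=\delta\,(1-\kappa_n^{-1/2})^{1/2}.$$
The data $\delta\phi_n$ and $\delta'\phi_n$ lie in $B$, and their distance in $H^m$ tends to $0$. At the time $t_n=\pi\kappa_n^{-1/2}\to0$, the two phases in Lemma \ref{phase} differ by $\pi$. The corresponding solutions $u,u'$ thus satisfy
$$\|u(t_n)-u'(t_n)\|_{H^m}\ge m(n)\,|\langle u(t_n)-u'(t_n),\phi_n\rangle|=2\delta_0+o(1).\qedhere$$
\end{proof}

\section{The Cauchy problem in $L^2$}\label{s-L2}

Let $p=3/\theta$. A sequence of times $(T_N)$ is {\em admissible} if it is positive and nonincreasing, $T_1\le1$, and
\begin{equation}\label{adm}
T_N/T_M\le(\ell(M)/\ell(N))^p\qquad\text{for }N\le M .
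\end{equation}
The basic example is $T_N=\tau\ell(N)^{-p}$ with $0<\tau\le1$. Given such a sequence, a compact interval $\cJ$ and $u\in C(\cJ,L^2)$, we set
$$\alpha_N=\sup\{\|u_N\|_I:\ I\subset\cJ,\ |I|\le T_N\}.$$

\begin{definition}\label{defL2}
An $L^2$ solution is a function $u\in C(\R,L^2)$ of constant norm such that:
\begin{itemize}
\item[(a)] on every compact $\cJ$, we have $\sup_N\alpha_N<\infty$ for $T_N=\ell(N)^{-p}$;
\item[(b)] $u$ satisfies \eqref{sp} in the sense of distributions, where $G(|u|^2)u$ means $\sum_KG(|u|^2)u_K$.
\end{itemize}
\end{definition}

The series in (b) converges by Lemma \ref{crude} below, whose proof does not use the equation. The solutions of Theorem \ref{th1} are $L^2$ solutions.

\subsection{Estimating the potential}

In this subsection $u$ is an $L^2$ solution, $W=G(|u|^2)$, the sequence $(T_N)$ is admissible, and all intervals are contained in $\cJ$. We assume that, for some $D\ge1$,
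\begin{equation}\label{hyp}
\|u(t)\|_2\le D,\qquad\sup_N\alpha_N\le D .
\end{equation}
Constants $C_D$ depend only on $D$.

\begin{lemma}\label{crude}
If $|I|\le T_1$, then $\|u_K\|_{L^4(I\times\Sp)}\le C_DK^{1/6}$, and
$$\sum_K\|P_M(Wu_K)\|_{L^4(I,L^2)}\le C_DM^{7/10}.$$
For $K_0\ge4M$, the terms with $K\ge K_0$ contribute at most $C_DMK_0^{-1/3}$.
\end{lemma}

\begin{proof}
By \eqref{adm}, $I$ is a union of $O(\ell(K)^p)$ intervals of length at most $T_K$. So the first bound follows from \eqref{L4}. For $z$ of frequency $M$, we claim that
\begin{equation}\label{Ginf}
\|G(u_K\bar z)\|_\infty\ls\|u_K\|_4\|z\|_2\times\begin{cases}M^{8/15}&\text{if }K\le2M,\\ MK^{-1/2}&\text{if }K\ge4M.\end{cases}
\end{equation}
In the first case, use that $G$ maps $L^q$ to $L^\infty$ for $q>2$, and $\|z\|_{30/7}\ls M^{8/15}\|z\|_2$. In the second case, $g=u_K\bar z$ involves only degrees between $K/2$ and $4K$. Bernstein's inequalities give $\|Gg\|_\infty\ls K^{-1/2}\|g\|_4$ and $\|z\|_\infty\ls M\|z\|_2$. This proves \eqref{Ginf}. It remains to write
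$$|\langle Wu_K,z\rangle|=\Big|\int|u|^2G(u_K\bar z)\,d\sigma\Big|\le D^2\|G(u_K\bar z)\|_\infty$$
and to sum over $K$.
\end{proof}

The next lemma says that high frequencies, once averaged in time, concentrate no more than eigenfunctions do.

\begin{lemma}\label{avg}
If $1/M\le|J|\le T_1$, then for every $L$,
$$\Big\|A_L\frac1{|J|}\int_J\sum_{K\ge M}|u_K|^2dt\Big\|_2\ls L^{1/2}\sup_{t\in J}\sum_{K\ge M}\|u_K(t)\|_2^2+C_DLM^{-1/10}.$$
\end{lemma}

\begin{proof}
Fix $K\ge M$ and cut $J$ into intervals $J'$ with $1/K\le|J'|\le2/K$. Let $t'$ minimize $\|u_K(t)\|_2$ on $J'$, and write $u_K(t)=S(t-t')f+e(t)$ with $f=u_K(t')$. By Duhamel's formula and Lemma \ref{crude}, we have on $J'$
$$\|e(t)\|_2\le C_DK^{-3/4}K^{7/10}=C_DK^{-1/20}.$$
Hence $\|A_L|e|^2\|_2\le C_DLK^{-1/10}$, by \eqref{Z}.

The eigenvalues $\lambda_n$ with $n\ge K-1$ are $2K$-separated. Thus \eqref{sieve}, in the Hilbert space $L^2(A_L(x,y)d\sigma(y))$, gives for each $x$
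$$\int_{J'}A_L|S(t-t')f|^2(x)\,dt\ls|J'|\sum_nA_L|\Pi_nf|^2(x).$$
By \eqref{Z}, the $L^2_x$ norm of the right side is $\ls|J'|L^{1/2}\|f\|_2^2\le L^{1/2}\int_{J'}\|u_K\|_2^2dt$. We conclude by summing over $J'$ and $K$.
\end{proof}

We can now prove a substitute for \eqref{Q}.

\begin{lemma}\label{pot}
Let $|I|\le T_N$. There are numbers $\beta_L\ge0$, $L\le2N$, such that
$$|Q_L(v,z)|\le|I|^\theta\beta_L\,\gamma(L,N)^2\|v\|_I\|z\|_I$$
whenever the larger of the frequencies of $v$ and $z$ is $N$, and
$$\beta_L\le C_D\,\ell(N)^2,\qquad\sum_{L\le2N}\beta_L\le C_D\Big(1+\sum_K\ell(K)\alpha_K^2\Big).$$
The last sum may be infinite.
\end{lemma}

\begin{proof}
Let $M$ be the dyadic integer with $(4N/|I|)^8\le M<2(4N/|I|)^8$, and let $u^\flat=\sum_{K\le M}u_K$. By \eqref{sel}, for $L\le2N$,
$$P_L|u|^2=P_L|u^\flat|^2+P_Lg,\qquad g=\sum_{\substack{K,K'\text{ adjacent}\\ \bar K>M}}u_K\bar u_{K'},\qquad|g|\le3\sum_{K\ge M}|u_K|^2 .$$
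Cut $I$ into intervals $J$ of equal length $h\in[1/M,2/M]$. Let $g^*$ be equal, on each $J$, to the time average of $g$ over $J$. We treat separately the three potentials $G(|u^\flat|^2)$, $G(g^*)$ and $G(g-g^*)$.

\step{Step 1. Low frequencies.} Put $\nu=1+\log(1/|I|)$, so that $\ell(M)\ls\nu\,\ell(N)$. By \eqref{adm}, $I$ is a union of $O(\nu^p)$ intervals of length at most $T_M$. Hence $\|u_K\|_I\ls\nu^p\alpha_K$ for $K\le M$. Any fixed power of $\nu$ is $O(|I|^{-\theta})$. So \eqref{b0} and \eqref{b1} give, for the potential $G(|u^\flat|^2)$,
$$b_L\ls|I|^{-\theta}D^2\ell(N)^2,\qquad\sum_Lb_L\ls|I|^{-\theta}\sum_K\ell(K)\alpha_K^2 .$$
By \eqref{Q}, this contribution has the required form.

\step{Step 2. The averaged part.} Since $\|P_Lg^*\|_2\ls\|A_L|g^*|\|_2$, Lemma \ref{avg} gives
$$b_L(G(g^*))\ls\min\Big(D^2,\sum_{K\ge M}\alpha_K^2\Big)+C_DL^{1/2}M^{-1/10}.$$
This is at most $C_D$, because $L\le2N\le M^{1/8}$. Its sum over $L\le2N$ is $\ls\ell(N)\sum_{K\ge M}\alpha_K^2+C_D$, and $\ell(N)\le\ell(K)$ in this sum. Again \eqref{Q} gives a contribution of the required form.

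\step{Step 3. The oscillating part.} Assume $\|v\|_I=\|z\|_I=1$. The function $P_LG(g-g^*)$ has time average zero on each $J$, and its $L^2_x$ norm is $\ls\|g-g^*\|_1\ls D^2$. Let $t_J$ be the left endpoint of $J$, and set
$$o_J(v)=\sup_{t\in J}\|S(-t)v(t)-S(-t_J)v(t_J)\|_2 .$$
Then $\sum_Jo_J(v)^2\le1$, and $\|v(t)-v(t_J)\|_2\ls hN^2+o_J(v)$ on $J$. The same holds for $z$, and $\|v\|_\infty+\|z\|_\infty\ls N$. On each $J$ we may subtract from $v\bar z$ its value at $t_J$. The contribution to $Q_L$ is therefore bounded by a constant times
$$D^2\sum_JhN\big(hN^2+o_J(v)+o_J(z)\big)\ls D^2N^3h^{1/2}\ls D^2|I|N^{-1}.$$
Since $\gamma(L,N)^2\gtrsim N^{-1/2}$ for $L\le2N$, this adds only $O(D^2N^{-1/2})$ to each $\beta_L$.
\end{proof}

Let us draw two consequences. Let $|I|\le T_N$. For $K$ distant from $N$, put $\bar K=\max(K,N)$ and cut $I$ into $O(\ell(\bar K)^p)$ intervals of length at most $T_{\bar K}$. On each of them, apply Lemma \ref{pot} with $\bar K$ in place of $N$, together with \eqref{sel} and \eqref{gam}. This gives
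\begin{equation}\label{far2}
\cR_N(u)\le C_DT_1^\theta\sum_K\ell(\bar K)^{p+2}\bar K^{-\theta}\le C_DT_1^\theta N^{-\theta/2}.
\end{equation}
For $K$ adjacent to $N$, we cut $I$ into $O(1)$ intervals of length at most $T_{2N}$ and sum Lemma \ref{pot} over $L$. Put $\delta_N=\sup_{t\in\cJ}\|u_N(t)\|_2$. By Duhamel's formula and \eqref{duh}, we arrive at
\begin{equation}\label{boot}
\alpha_N\le\delta_N+\varepsilon_N(\alpha_{N/2}+\alpha_N+\alpha_{2N})+C_DT_1^\theta N^{-\theta/2},
\end{equation}
where
\begin{equation}\label{eps}
\varepsilon_N=C_D\min\Big(T_N^\theta\ell(N)^3,\ T_1^\theta\Big(1+\sum_K\ell(K)\alpha_K^2\Big)\Big).
\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
For every $R>0$ there are $\tau_R\in(0,1]$ and $C_R$ such that every $L^2$ solution of norm at most $R$ satisfies:
\begin{itemize}
\item[(i)] $\sup_N\alpha_N\le R+1$ for $T_N=\tau_R\ell(N)^{-p}$, on every compact $\cJ$;
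\item[(ii)] $|E_N(t)-E_N(0)|\le C_R(1+|t|)N^{-\theta/3}$ for all $t$ and $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\cJ$, and let $a(\tau)=\sup_N\alpha_N$ for $T_N=\tau\ell(N)^{-p}$. This is finite and nondecreasing in $\tau$, and $a(\tau)\le2a(\tau/2)$. Since $T_N^\theta\ell(N)^3=\tau^\theta$, \eqref{boot} shows that, for $D\ge\max(1,R)$,
\begin{equation}\label{imp}
a(\tau)\le D\quad\Longrightarrow\quad a(\tau)\le R+C_D\tau^\theta .
\end{equation}
Taking $D=\max(1,R,a(1))$, we see that $a(\tau)\le R+1$ for all sufficiently small $\tau$. Now take $D=2(R+1)$, and choose $\tau_R$ such that $C_D\tau_R^\theta\le1$. If $\tau\le\tau_R$ and $a(\tau/2)\le R+1$, then $a(\tau)\le D$, so $a(\tau)\le R+1$ by \eqref{imp}. Finitely many doublings give (i).

For (ii), cut the interval between $0$ and $t$ into at most $C_R(1+|t|)\ell(N)^p$ intervals of length at most $T_{4N}$. On each of them, Lemma \ref{flux} applies with $\beta\le C_R\ell(N)^2$, by Lemma \ref{pot}. By \eqref{far2}, $E_N$ varies there by at most $C_RN^{-\theta/2}$. Summing gives (ii).
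\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\step{Step 1. Compactness and existence.} Let $u^j$ be as in (ii). By Proposition \ref{apriori} and \eqref{EN}, for $|t|\le T$,
$$\sum_{N\ge N_0}\|u^j_N(t)\|_2^2\le3\sum_{N\ge N_0/2}\|u_N^j(0)\|_2^2+C(1+T)N_0^{-\theta/3}.$$
The right side tends to $0$ as $N_0\to\infty$, uniformly in $j$. For each $N$, Lemma \ref{crude} and the equation show that $\partial_tu^j_N$ is bounded in $L^4([-T,T],L^2)$. By Ascoli's theorem, a subsequence converges in $C(\R,L^2)$ to some $u$.

The limit has constant norm. It satisfies (a) by Proposition \ref{apriori} (i) and lower semicontinuity. For fixed $M$ and $K$, $P_M(G(|u^j|^2)u^j_K)$ converges locally uniformly in time to $P_M(G(|u|^2)u_K)$. The tails in $K$ are uniformly small by Lemma \ref{crude}. So $u$ satisfies (b), and (ii) is proved. Applying (ii) to smooth approximations of $u_0$ gives (i).

\step{Step 2. Uniqueness for data in $\cH$.} Let $u$ be an $L^2$ solution with $u_0\in\cH$ and $R\ge\|u_0\|_2$, and fix a compact $\cJ\ni0$. By Theorem \ref{th1}, it suffices to prove that $u\in X(\cJ)$. Proposition \ref{apriori} (ii) and \eqref{EN} give $\sum\ell(N)\delta_N^2<\infty$. Define
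$$d_N=\sum_K\min\Big(\frac KN,\frac NK\Big)\big(\delta_K+K^{-\theta/2}\big).$$
Then $d_{N/2},d_{2N}\le2d_N$. Moreover $B=\sum\ell(N)d_N^2$ is finite, by Young's inequality and $\ell(N)/\ell(K)\le1+|\log_2(N/K)|$. If a bounded sequence $(\alpha_N)$ satisfies
\begin{equation}\label{sub}
\alpha_N\le d_N+\tfrac1{10}(\alpha_{N/2}+\alpha_N+\alpha_{2N}),
\end{equation}
then $\alpha_N\le2d_N$. Indeed $2d_N$ satisfies the reverse inequality, so that $\sup(\alpha_N-2d_N)_+\le\frac3{10}\sup(\alpha_N-2d_N)_+$.

Let $D=\max(R+1,4\sup d_N)$. Choose $\tau\le\tau_R$ such that $C_D\tau^\theta(1+16B)\le\frac1{10}$, where $C_D$ is the larger of the constants in \eqref{boot} and \eqref{eps}. Consider the admissible sequences
$$T_N^{(j)}=\tau\min\big(1,2^j\ell(N)^{-p}\big),\qquad j\ge0,$$
and the corresponding numbers $\alpha_N^{(j)}$. We claim that $\alpha_N^{(j)}\le2d_N$ for all $j$ and $N$.

For $j=0$, \eqref{hyp} holds by Proposition \ref{apriori}. The first term of the minimum in \eqref{eps} turns \eqref{boot} into \eqref{sub}, which proves the claim. If the claim holds for $j$, subadditivity gives $\alpha^{(j+1)}_N\le4d_N\le D$. The second term of the minimum then turns \eqref{boot} into \eqref{sub}, and the claim holds for $j+1$.

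For each $N$ we have $T_N^{(j)}=\tau$ when $j$ is large. Hence $\|u_N\|_I\le2d_N$ for all $I\subset\cJ$ with $|I|\le\tau$, and $u\in X(\cJ)$.

\step{Step 3. The set $\cG$.} Let $\Omega_k(u_0)$ be the diameter, in $C([-k,k],L^2)$, of the set of $L^2$ solutions with initial value $u_0$. By (ii), $\Omega_k$ is upper semicontinuous on $L^2$. Therefore $\cG=\bigcap_{k\ge1}\{\Omega_k<1/k\}$ is a $G_\delta$ set. It contains $\cH$ by Step 2, so it is dense. Continuity on $\cG$ follows from (ii) and the uniqueness of the limit. \qed

\subsection{Proof of Theorem \ref{th4}}

Take $u_0^j=u_0+\phi_j$. These data converge to $u_0$ weakly in $L^2$, hence in $H^s$ for $s<0$, and $\|u_0^j\|_2^2\to\|u_0\|_2^2+1$. Assume that $u^j\to u$ in $\mathcal D'((0,T)\times\Sp)$, and put $r^j=u^j-u$. By Proposition \ref{apriori} and Lemma \ref{crude}, for each $K$ the functions $u^j_K$ are equicontinuous in time. So $r^j_K\to0$ uniformly on $[0,T]$. It follows that, for each $t$, $r^j(t)\to0$ weakly in $L^2$ and $\|r^j(t)\|_2\to1$.

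Let $\eta\in C_0^\infty((0,T))$ be nonnegative and not identically zero, and let $z=\eta u$, which is smooth. Testing the equations against $z$, we find
$$\iint|u^j|^2\,G(u^j\bar z)\,d\sigma dt\longrightarrow\iint|u|^2\,G(u\bar z)\,d\sigma dt .$$
We have $\|r^j_K\|_{L^4([0,T]\times\Sp)}\ls K^{1/6}$ uniformly in $j$, and $\|z_M\|_2$ decays rapidly in $M$. By \eqref{Ginf} and dominated convergence in $(K,M)$, $G(r^j\bar z)\to0$ in $L^1([0,T],L^\infty)$. Consequently
$$\iint\eta\,\big(|u^j|^2-|u|^2\big)G(|u|^2)\,d\sigma dt\longrightarrow0 .$$
By weak convergence, we may replace $|u^j|^2-|u|^2$ by $|r^j|^2$ in this limit. But $G(|u|^2)\ge\|u_0\|_2^2/8\pi$, since $|x-y|\le2$ on the sphere. The lower limit of the integral is therefore at least $\frac1{8\pi}\|u_0\|_2^2\int\eta>0$, a contradiction. \qed

\end{document}
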